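\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\title{Integral points outside postcritical divisors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a postcritically finite endomorphism of $\PP_N$. Let $U$ be the complement of its postcritical divisor. We prove the Lang--Vojta conjecture, in its strong form, for $U$ and for all its closed subvarieties. The Zariski closure of any set of integral points of $U$ is a finite union of images of algebraic tori, and the largest dimension that occurs is $N-\kb(U)$. In particular, all sets of integral points are finite exactly when $U$ is of log general type. The analogous statements hold for entire curves.
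\end{abstract}

\section{Introduction.}

Let $W$ be a complex affine variety. A subset of $W(\CC)$ is called \emph{integral} if, for one closed embedding of $W$ in an affine space (hence for all), the coordinates of its points lie in a finitely generated subring of $\CC$. The basic example is the set of $S$-integral points of a variety defined over a number field. We write $\kb(W)$ for the logarithmic Kodaira dimension of a desingularization of $W$, and we say that $W$ is \emph{of log general type} if $\kb(W)=\dim W$.

Suppose that $W$ is of log general type and has positive dimension. The Lang--Vojta conjecture predicts that no integral subset of $W$ is Zariski dense. Its strong form asks for one proper closed subset which contains all but finitely many points of each integral set. The Green--Griffiths--Lang conjecture asks for a proper closed subset which contains all nonconstant entire curves.

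M. Laurent in \cite{Lau} described the integral points of subvarieties of tori, and P. Vojta in \cite{V2} those of subvarieties of semiabelian varieties. Integral points on the complement of a hypersurface of $\PP_N$ are known not to be dense when the hypersurface has at least $N+2$ components \cite{V1}. With fewer components the conjecture is open in general, already for $N=2$. G. Faltings in \cite{Fal} treated certain irreducible plane curves by passing to an \'etale cover on which the boundary splits. Further cases are found in \cite{CZ} and \cite{CGMP}.

An endomorphism $f$ of $\PP_N$ of degree $d\geq 2$ is \emph{postcritically finite} if the union of the forward images of its critical locus is a hypersurface $D$. Here $D$ can be irreducible and very singular, and no classification of these maps is known. We shall work in the following more general setting.

\begin{defin}\label{pcf}
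A postcritically finite triple $(X,f,D)$ consists of an irreducible complex projective variety $X$ of dimension $N\geq1$, a morphism $f\colon X\to X$ and an effective ample Cartier divisor $D$, such that
\begin{itemize}
\item[i)] $f^*D$ is linearly equivalent to $dD$ for an integer $d\geq2$;
\item[ii)] $f(D)\subset D$ as sets;
\item[iii)] the affine variety $U=X\setminus D$ is smooth and $f$ is \'etale over $U$.
\end{itemize}
A closed subvariety of $U$ is toral if it is the image of a finite unramified morphism $\Gm^r\to U$, with $r\geq 0$.
\end{defin}

For $X=\PP_N$ we can take as $D$ any forward invariant hypersurface containing the critical values of $f$.

Integral points of $U$ appear in the work of A. Bridy et al.\ \cite{BIJ} on the ramification of preimage fields, where some examples in the plane are discussed by means of \cite{CZ}. On the analytic side, R. Sun and S. Zhao proved in \cite{SZ} that the complement of the postcritical divisor in $\PP_N$ is taut, unless $f$ is monomial or preserves a rational fibration. These alternatives are not exclusive, and the action on the fibres in the non-taut case is described there for $N=2$.

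Every toral subvariety contains a dense integral set. Our first result is the converse.

\begin{teo}\label{main}
Let $(X,f,D)$ be a postcritically finite triple. The Zariski closure in $U$ of an integral subset of $U$ is a finite union of toral subvarieties. The Zariski closure in $U$ of the image of a holomorphic map $\CC\to U$ is toral.
\end{teo}

We also obtain the two conjectures, in their strong form, for all subvarieties of $U$. No invariance under $f$ is required.

\begin{teo}\label{LV}
Let $(X,f,D)$ be a postcritically finite triple. Let $Y\subset U$ be an irreducible closed subvariety of log general type and of positive dimension. There exists a proper closed subset $Y_0\subset Y$ which contains all but finitely many points of each integral subset of $Y$, and which contains the image of every nonconstant holomorphic map $\CC\to Y$.
\end{teo}

The dimension of the sets of integral points is determined by $\kb(U)$.

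\begin{teo}\label{dim}
Let $(X,f,D)$ be a postcritically finite triple. Then $\kb(U)\geq0$. Every toral subvariety has dimension at most $N-\kb(U)$, and every point of $U$ lies on a toral subvariety of exactly this dimension.
\end{teo}

For $U$ itself there is therefore no exceptional set:

\bigskip
\noindent{\bf Theorem \ref{dim}$^\prime$.} \emph{For a postcritically finite triple the following are equivalent:
\begin{itemize}
\item[i)] $U$ is of log general type;
\item[ii)] every integral subset of $U$ is finite;
\item[iii)] every holomorphic map $\CC\to U$ is constant;
\item[iv)] every morphism $\Gm\to U$ is constant.
\end{itemize}}

The next example shows the mechanism in a simple case.

\begin{example}
Let $f([x:y:z])=[x^2-2yz:y^2:z^2]$ and $Q=x^2-4yz$. The postcritical divisor is $yzQ=0$. Modulo constants, the units of $U$ are generated by the algebraically independent functions $y/z$ and $Q/z^2$, so they satisfy no useful linear equation. The \'etale cover $f^{-1}(U)$ is the complement of $xyzQ=0$, and there we have the unit equation
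\[ \frac{x^2}{yz}-\frac{Q}{yz}=4. \]
It follows that $x^2/yz$ takes finitely many values on each integral subset of $f^{-1}(U)$. The same holds on $U$, because $f^*(x^2/yz)=(x^2/yz-2)^2$. The level curves of this function in $U$ are toral.
\end{example}

\begin{oss}
If $D$ is a union of hyperplanes, or if $f$ is a Latt\`es map, the integral points can be studied on an explicit cover by known theorems. The point of our results is that they need no such description of $f$. Moreover, the mere non-density of integral points in $U$, when $X=\PP_N$ and $f^{-1}(D)\neq D$, follows quickly from \cite{V1} and the Chevalley--Weil Theorem. The substance lies in the finiteness and in the treatment of all subvarieties.
\end{oss}

Our Diophantine tool is the Unit Equation Theorem, applied on the \'etale covers $f^{-n}(U)$; the results are therefore not effective. We owe to \cite{SZ} the use of the units of this tower to construct an invariant fibration, and the use of backward orbits to escape from an exceptional set. The main additional step is to prove that the general fibre has a finite \'etale cover which is a torus. For this we adapt to affine varieties the argument of J. Franks \cite{Fra} and M. Gromov \cite{Gro} on expanding maps of compact manifolds.

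\section{Notation and preliminary lemmas.}

All varieties are defined over $\CC$, and a \emph{torus} is a variety isomorphic to some $\Gm^r$. A \emph{coset} is a translate of a connected algebraic subgroup of $\Gm^r$. We identify finite \'etale covers with finite topological covers by the Riemann Existence Theorem. In particular, a continuous lift of a morphism through a finite \'etale cover is a morphism.

We fix a postcritically finite triple $(X,f,D)$. The map $f$ is finite of degree $d^N$. We set $L=\OO_X(D)$ and
\[ U_n=f^{-n}(U)\qquad(n\geq0). \]
We denote by $s_n$ a section of $L^{d^n}$ with divisor $(f^n)^*D$, so that $U_n=\{s_n\neq0\}$. By ii) and iii) of Definition \ref{pcf} we have $U_{n+1}\subset U_n$, and $f^a\colon U_{n+a}\to U_n$ is finite \'etale.

Morphisms of affine varieties send integral sets to integral sets. The unit group of a finitely generated subring of $\CC$ is finitely generated \cite[Chapter 2, \S7]{Lan}. Hence the values of an invertible regular function on an integral set lie in a finitely generated subgroup of $\CC^*$. We shall use the following known results.

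\bigskip
\noindent{\bf Unit Equation Theorem} (see \cite{ESS}). \emph{In a finitely generated subgroup of $\CC^*$, the equation $x_1+\ldots+x_l=1$ has finitely many solutions with no vanishing subsum.}

\bigskip
\noindent{\bf Laurent's Theorem} (\cite{Lau}). \emph{The Zariski closure of a subset of a finitely generated subgroup of $\Gm^r(\CC)$ is a finite union of cosets.}

\bigskip
\noindent{\bf Borel's Theorem} (see \cite{NW}). \emph{If nowhere vanishing entire functions have sum zero, and no nonempty proper subsum is identically zero, then their ratios are constant. The Zariski closure of an entire curve in $\Gm^r$ is a coset.}

\bigskip
\noindent{\bf Chevalley--Weil Theorem.} \emph{The inverse image of an integral set under a finite \'etale morphism of affine varieties is integral.}

\bigskip
In this generality the last theorem follows by spreading out, since a normal finitely generated subring of $\CC$ has finitely many finite \'etale algebras of given degree \cite[Chapter VI, \S2]{FW}.

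We recall from \cite[Chapter 11]{I2} that $\kb(W')\geq\kb(W)$ for a dominant generically finite morphism $W'\to W$. Equality holds if the morphism is finite \'etale, or proper and birational. Moreover $\kb(\Gm^r\times W)=\kb(W)$. We need two more facts.

\bigskip
\noindent{\bf Iitaka's Theorem} (\cite{I1}). \emph{An irreducible closed subvariety of $\Gm^r$ which is preserved by no nontrivial translation is of log general type.}

\bigskip
\noindent{\bf Addition Formula} (see \cite{Fuj}). \emph{Let $W\to V$ be a dominant morphism of irreducible varieties, with $W$ smooth and $V$ of log general type. Then $\kb(W)=\dim V+\kb(M)$, where $M$ is a component of a very general fibre.}

\bigskip
The formula is stated in \cite{Fuj} for normal crossing pairs and connected fibres. One reduces to that case by normalizing $V$ in the algebraic closure of $\CC(V)$ in $\CC(W)$ and resolving singularities.

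For a finitely generated group $\Gamma$, let $\Gamma(l)$ be the intersection of the kernels of all homomorphisms from $\Gamma$ to the symmetric group on $l$ letters. This subgroup has finite index and is mapped into itself by every endomorphism of $\Gamma$. Any given subgroup of finite index contains $\Gamma(l)$ for large $l$.

\begin{lemma}\label{back}
Let $E\subset X$ be a proper closed subset. For all large $m$ and all $y\in U$, the set $f^{-m}(y)$ is not contained in $E$.
\end{lemma}
\begin{proof}
Choose $r$ with $L^r$ very ample. Pulling back the sections of $L^r$ which vanish at $y$, we obtain a linear subsystem of $|L^{rd^m}|$ whose base locus is the finite set $f^{-m}(y)$. Let $E'$ be a component of $E$, of dimension $j<N$. Then $j$ general members of this system meet $E'$ in a finite set, with at most $(rd^m)^j(L^j\cdot E')$ points. Hence $E$ contains $O(d^{m(N-1)})$ points of $f^{-m}(y)$, uniformly in $y$. But $f^{-m}(y)$ has $d^{mN}$ points.
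\end{proof}

The next lemma will let us pass from periodic fibres to general ones.

\begin{lemma}\label{spread}
Let $\Omega\to B$ be a smooth surjective morphism of smooth irreducible quasi-projective varieties, with irreducible fibres of dimension $k$. Suppose that the fibres over a Zariski dense subset of $B$ have finite \'etale covers which are tori. Then there exist a finite \'etale cover $B_1$ of a dense open subset of $B$ and a finite \'etale surjective $B_1$-morphism
\[ \Gm^k\times B_1\longrightarrow \Omega\times_BB_1. \]
\end{lemma}
\begin{proof}
We are free to replace $B$ by a connected finite \'etale cover of a dense open subset. So we can suppose that $\Omega\to B$ has a section, and that it is the complement of a relative normal crossing divisor in a smooth projective family. It is then topologically locally trivial, and $\pi_1(\Omega)=\Gamma\rtimes\pi_1(B)$, where $\Gamma$ is the fundamental group of a fibre. By hypothesis $\Gamma(l)\simeq\ZZ^k$ for large $l$. The subgroup $\Gamma(l)\rtimes\pi_1(B)$ defines a finite \'etale cover $W\to\Omega$. Its fibres $W_b$ over $B$ are connected and have abelian fundamental group.

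Connected finite \'etale covers of tori are tori. Hence, for $b$ in a dense set, $W_b$ has a finite \'etale cover which is a torus. As $\pi_1(W_b)$ is abelian, this cover is Galois, and its deck transformations act trivially on the fundamental group of the torus. They are therefore translations, and $W_b$ is itself a torus.

Changing $B$ again, we choose a smooth projective family $\overline W\to B$ in which the complement of $W$ is a union of divisors $E_1,\ldots,E_t$, whose restrictions to each fibre are distinct prime divisors. Some fibre $\overline W_b$ is rational, so all fibres have first Betti number zero. Thus ${\rm Pic}(\overline W_b)$ injects into $H^2(\overline W_b,\ZZ)$, and
\[ \OO(W_b)^*/\CC^*\simeq\ker\Big(\bigoplus_j\ZZ E_j\to H^2(\overline W_b,\ZZ)\Big). \]
This kernel does not depend on $b$, so it has rank $k$. Each of its elements defines a line bundle which is trivial on all fibres, and hence comes from $B$. After shrinking $B$, we obtain units $u_1,\ldots,u_k$ on $W$ which restrict to a basis of $\OO(W_b)^*/\CC^*$ for every $b$.

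The resulting $B$-morphism $W\to\Gm^k\times B$ is an isomorphism on each fibre which is a torus. The set of $b$ over which it is an isomorphism is constructible \cite[9.6.1]{EGA} and dense. So the morphism is an isomorphism over a dense open subset of $B$.
\end{proof}

\section{The fibration defined by the unit equations.}

We set
\[ \UU_n=\OO(U_n)^*,\qquad \UU=\bigcup_{n\geq0}\UU_n\subset\CC(X)^*. \]
A \emph{circuit} is a family $u_0,\ldots,u_l$ of elements of $\UU$, with $u_0+\ldots+u_l=0$, such that every proper subfamily is linearly independent over $\CC$. Let $\EE\subset\UU$ be the group generated by $\CC^*$ and by the ratios $u_i/u_0$ of all circuits. The map $f^*$ sends circuits to circuits, so $f^*\EE\subset\EE$.

\begin{lemma}\label{rank}
The group $\UU/\EE$ has rank at most $N$.
\end{lemma}
\begin{proof}
A minimal linear relation among elements of $\UU$ gives a circuit, so all its terms lie in one class modulo $\EE$. Hence elements lying in pairwise distinct classes are linearly independent. If $v_1,\ldots,v_r$ are multiplicatively independent modulo $\EE$, this applies to the monomials in the $v_i$. Thus the $v_i$ are algebraically independent, and $r\leq N$.
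\end{proof}

Choose finitely many circuits whose ratios generate a field over which all of $\EE$ is algebraic. By Lemma \ref{rank} we can fix $n$ such that $\UU_n$ contains these circuits and
\begin{equation}\label{power}
\text{every element of $\UU$ has a positive power in $\UU_n\cdot\EE$.}
\end{equation}
The ratios $u_1/u_0,\ldots,u_l/u_0$ of the chosen circuits, taken together, define a morphism from $U_n$ to a torus. Let $V$ be the closure of its image; we obtain a dominant morphism
\[ \pi\colon U_n\longrightarrow V,\qquad\text{and we set}\quad k=N-\dim V. \]
The variety $V$ is of log general type (possibly a point). Indeed, a translation preserving $V$ gives, for each chosen circuit, a relation $u_0+\sum t_iu_i=0$. Then $\sum(t_i-1)u_i=0$, so all $t_i$ are equal to $1$ and Iitaka's Theorem applies.

Let $V_0\subset V$ be a smooth dense open subset, and set $\Omega=\pi^{-1}(V_0)$. We take $V_0$ so small that $\Omega\to V_0$ is smooth and surjective, and that
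\begin{equation}\label{nondeg}
\text{no nonempty proper subsum of a chosen circuit has a zero in $\Omega$.}
\end{equation}
This is possible because such a subsum, divided by $u_0$, is a nonzero function on $V$. A \emph{leaf} is a connected component of a fibre of $\Omega\to V_0$. Every leaf is smooth, irreducible, of dimension $k$ and closed in $U_n$.

\begin{lemma}\label{leaf}
Let $m\geq n$ and let $M$ be a leaf which meets $U_m$. Then $M\subset U_m$, and every element of $\EE\cap\UU_m$ is constant on $M$.
\end{lemma}
\begin{proof}
An element $\varepsilon\in\EE\cap\UU_m$ is algebraic over $\CC(V)$. So $d\varepsilon$ vanishes on the relative tangent bundle of $\pi$ at the generic point, hence on all of $\Omega\cap U_m$. Thus $\varepsilon$ is constant on the irreducible variety $M\cap U_m$.

The function $w=s_m/s_n^{d^{m-n}}$ is regular on $U_n$, and its zero set is $U_n\setminus U_m$. By (\ref{power}) we can write $w^a=u\varepsilon$ with $a\geq1$, $u\in\UU_n$ and $\varepsilon\in\EE$. Here $\varepsilon=w^a/u$ lies in $\UU_m$. Therefore $w^a=cu$ on $M\cap U_m$, with $c\in\CC^*$. This identity extends to $M$, so $w$ has no zero on $M$.
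\end{proof}

Let $M$ be a closed subvariety of an affine space with Euclidean norm $|\cdot|$, and let $g\colon M\to M$ be a morphism. An \emph{escape function} for $g$ is a function $G\colon M(\CC)\to[0,\infty)$ such that, for some constants $q>1$ and $c\geq1$,
\begin{equation}\label{escape}
G\circ g=qG,\qquad c^{-1}\log^+|z|-c\leq G(z)\leq c\log^+|z|+c.
\end{equation}
We do not require continuity. The notion does not depend on the embedding.

\begin{lemma}\label{periodic}
Suppose $k>0$. Let $M$ be a leaf which contains a periodic point of $f$. Then an iterate of $f$ restricts to a finite \'etale morphism $g\colon M\to M$ which has an escape function.
\end{lemma}
\begin{proof}
Let $x\in M$ be fixed by $g=f^a$. No iterate of $x$ lies in $D$, because $f(D)\subset D$ and $x\notin D$. By Lemma \ref{leaf} we have $M\subset U_m$ for all $m$. The coordinates of $\pi\circ g$ lie in $\EE\cap\UU_{n+a}$, so they are constant on $M$. Since $g(x)=x$, it follows that $g(M)\subset M$. The leaf $M$ is closed in $U_{n+a}$, so $g|_M$ is finite and unramified. As $M$ is smooth and irreducible, $g|_M$ is \'etale and surjective.

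Let $Z$ be the normalization of the closure of $M$ in $X$. The map $g$ lifts to $Z$, and preserves both $M$ and $Z\setminus M$. The latter is the support of the divisor of $s_n$ on $Z$, and $g$ permutes its components. Replacing $a$ by a multiple, we can suppose that each component $E$ is mapped to itself. Put $q=d^a$. By the projection formula, $g$ has degree $q^k$ on $Z$ and degree $q^{k-1}$ on $E$. As $E$ is the only prime divisor over $E$, its ramification index is $q$. Hence $g^*s_n$ and $s_n^q$ have the same divisor on $Z$, and are proportional there.

Fix a continuous metric on $L$ and put $\lambda=-\log\|s_n\|$ on $M$. This function is bounded below, and $\lambda\circ g=q\lambda+O(1)$. So $G=\lim_jq^{-j}\lambda\circ g^j$ exists, and it satisfies $G\geq0$, $G\circ g=qG$ and $G=\lambda+O(1)$. Finally, embed $M$ by the functions $\sigma/s_n^r$, where $\sigma$ runs through a basis of sections of a very ample $L^{rd^n}$. Then $\log^+|z|=r\lambda+O(1)$, which gives (\ref{escape}).
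\end{proof}

\section{\'Etale endomorphisms of affine varieties.}

This section is independent of the triple $(X,f,D)$. Its aim is the following proposition.

\begin{prop}\label{torus}
Let $M$ be a smooth irreducible affine variety. Let $g\colon M\to M$ be a finite \'etale morphism which has an escape function. Then $M$ has a finite \'etale cover which is a torus.
\end{prop}

Closely related characterizations of toric pairs and their finite quotients, under hypotheses on a projective compactification, are due to S. Meng and G. Zhong \cite{MZ} and to J. Moraga, J.I. Y\'a\~nez and W. Yeong \cite{MYY}. The proof below works directly on $M$.

\subsection{Two technical lemmas.}

Let $M$ and $g$ be as in Proposition \ref{torus}, and let $G$, $q$ and $c$ be as in (\ref{escape}). For $u\in\OO(M)$ we set
\[ \deg u=\inf\{a\geq0\mid |u|\,e^{-aG}\ \text{is bounded}\},\qquad \OO_a=\{u\mid\deg u\leq a\}. \]
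The lower bound in (\ref{escape}) shows that $\deg u$ is finite. By the upper bound, the elements of $\OO_a$ have poles of bounded order along the boundary of a normal projective compactification of $M$. Hence $\OO_a$ is a vector space of finite dimension.

\begin{lemma}\label{inv}
If $E\subset M$ is a nonempty closed subset with $g^{-1}(E)\subset E$, then $E=M$.
\end{lemma}
\begin{proof}
Suppose $E\neq M$. Let $I_j\neq0$ be the ideal of regular functions which vanish to order at least $j$ at every point of $E$. Let $b_1,\ldots,b_t$ generate $\OO(M)$ as a module over $g^*\OO(M)$, and put $c_0=\max_i\deg b_i$. For $0\neq u\in I_j$ consider the traces
\[ u_i(y)=\sum_{g(z)=y}b_i(z)u(z). \]
They belong to $I_j$, because $g$ is \'etale and $g^{-1}(E)\subset E$. One of them is nonzero, because the trace form is nondegenerate. Since $G(z)=G(y)/q$ in the sum, we have $\deg u_i\leq(\deg u+c_0)/q$.

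Repeating this operation, we find that $I_j\cap\OO_a\neq0$ for $a=1+c_0/(q-1)$. These spaces have finite dimension and decrease with $j$, so they have a common nonzero element. It vanishes to infinite order at a point, which is impossible.
\end{proof}

Let $p\colon\wt M\to M$ be the universal cover and $\Gamma$ its deck group, which is finitely generated. Since $g$ is a covering map, it lifts to a biholomorphism $\wt g$ of $\wt M$. We set
\[ h=\wt g^{-1},\qquad \theta(\gamma)=\wt g\,\gamma\,\wt g^{-1}\quad(\gamma\in\Gamma). \]
Then $\theta$ is an injective endomorphism of $\Gamma$, whose image has index $\deg g$.

\begin{lemma}\label{expand}
After replacing $g$ by an iterate, the following hold:
\begin{itemize}
\item[i)] $h$ has a fixed point $\wt o$, and $h^j\to\wt o$ uniformly on compact subsets of $\wt M$;
\item[ii)] $\Gamma$ has a nilpotent subgroup of finite index;
\item[iii)] $\Gamma$ is infinite if $\dim M>0$.
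\end{itemize}
\end{lemma}
\begin{proof}
Put $M_R=\{z\in M\mid|z|<R\}$. The proper function $|z|^2$ has finitely many critical values on $M$. So we can fix $R$ such that $M_R\subset M$ is a homotopy equivalence and $\{G\leq1\}\subset M_{R/2}$. As $G$ is bounded on $M_R$, after replacing $g$ by an iterate we have $g^{-1}(M_R)\subset M_{R/2}$.

We first show that $g$ expands the Kobayashi--Royden metric $F$ of $M_R$, by the device of Earle and Hamilton \cite{EH}. By \cite{DG} there is a holomorphic retraction $r$ onto $M$ of a neighbourhood of $M$ in the affine space. Choose $\epsilon>0$ such that $r$ is defined on the $\epsilon R$-neighbourhood of $\overline{M_{R/2}}$ and maps it into $M_R$. If $\varphi$ is a holomorphic disc in $g^{-1}(M_R)$, then
\[ t\longmapsto r\big(\varphi(t)+\epsilon(\varphi(t)-\varphi(0))\big) \]
is a disc in $M_R$ with the same centre and with derivative $(1+\epsilon)\varphi'(0)$. Every disc in $M_R$ lifts through $g$, starting from any preimage of its centre. Therefore, with $\mu=(1+\epsilon)^{-1}$,
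\begin{equation}\label{contr}
F(v)\leq\mu\,F(dg(v))\qquad\text{for all vectors $v$ tangent to $g^{-1}(M_R)$.}
\end{equation}

The open set $\wt M_R=p^{-1}(M_R)$ is connected. Let $\rho$ be the length distance defined on it by $p^*F$; it is $\Gamma$-invariant and bounded on compact subsets. By Cauchy's estimates, $\rho$ dominates a positive multiple of the Euclidean length distance of $\wt M$, which is complete. The map $h$ sends $\wt M_R$ into $p^{-1}(M_{R/2})$, and by (\ref{contr}) it is $\mu$-Lipschitz for $\rho$. Hence its orbits in $\wt M_R$ converge to a fixed point $\wt o\in\wt M_R$. Since $G\circ p\circ h=q^{-1}G\circ p$, every compact subset of $\wt M$ is sent into $\wt M_R$ by a power of $h$. This proves i).

For ii) we follow \cite{Fra}. Put $\|\gamma\|=\rho(\wt o,\gamma\wt o)$. This function is subadditive, and the number $\nu(t)$ of elements with $\|\gamma\|\leq t$ is finite. From $h(\theta(\gamma)\wt o)=\gamma\wt o$ we get $\|\gamma\|\leq\mu\|\theta(\gamma)\|$. Every element of $\Gamma$ has the form $\theta(\gamma)\sigma$, with $\sigma$ in a fixed set of $\deg g$ representatives. Therefore, for a constant $C$,
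\[ \nu(t)\leq(\deg g)\,\nu\big(\mu(t+C)\big). \]
So $\nu$ grows at most polynomially. As $\|\gamma\|$ is at most a constant times the word length of $\gamma$, the group $\Gamma$ has polynomial growth. By Gromov's theorem \cite{Gro}, such a group has a nilpotent subgroup of finite index.

Finally, if $\Gamma$ is finite then $\theta$ is surjective and $\deg g=1$. Lemma \ref{inv}, applied to the fixed point $p(\wt o)$, then shows that $M$ is a point.
\end{proof}

\subsection{Proof of Proposition \ref{torus}.}

\begin{proof}
We use induction on $\dim M$, the case of a point being trivial. Let $\dim M>0$, and replace $g$ as in Lemma \ref{expand}.

Let $\Gamma'\subset\Gamma$ have finite index, with $\theta(\Gamma')\subset\Gamma'$. Then $\wt g$ induces a finite \'etale endomorphism of $\wt M/\Gamma'$. The pull-back of $G$ is an escape function for it, because the coordinates of $\wt M/\Gamma'$ are integral over $\OO(M)$. So we are allowed to replace $\Gamma$ by $\Gamma'$, without changing $\wt M$ and $h$. A finitely generated nilpotent group has a torsion-free subgroup of finite index. Taking $\Gamma'=\Gamma(l)$, we can thus suppose that $\Gamma$ is infinite, nilpotent and torsion-free.

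\medskip
\emph{Step 1: a torus acting on $M$.} For $j\in\ZZ$ put $\Gamma_j=h^j\Gamma h^{-j}$, and let $Z_j\neq\{1\}$ be its centre. The group $\Gamma_j$ has finite index in $\Gamma_{j+1}$. Roots are unique in a torsion-free nilpotent group, so an element which commutes with a subgroup of finite index is central. Hence $Z_j\subset Z_{j+1}$. The union $Z_\infty$ of the $Z_j$ is abelian, commutes with $\Gamma$ and is normalized by $h$. It therefore induces an abelian group $A$ of automorphisms of $M$.

For $j\geq0$, an element of $Z_j$ induces a deck transformation of $g^j$. So the elements of $A$ are algebraic, have finite order and preserve $G$. The group $A$ is infinite. Indeed, for $1\neq\zeta\in Z_0$, the points $(h^j\zeta h^{-j})\wt o=h^j(\zeta\wt o)$ are different from $\wt o$ and converge to it. Hence the $A$-orbit of $p(\wt o)$ is infinite.

Choose $a$ such that $\OO_a$ generates $\OO(M)$. The automorphisms of $M$ which preserve $\OO_a$ form a closed subgroup of ${\rm GL}(\OO_a)$, acting algebraically and faithfully on $M$. This subgroup contains $A$. Being an abelian torsion group, $A$ is diagonalizable. So the identity component $T$ of its Zariski closure $\overline A$ is a torus of positive dimension.

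Consider the closed subgroup $\{(t,t')\in\overline A\times\overline A\mid g\circ t=t'\circ g\}$. Its first projection is injective, because $g$ is surjective. The image of this projection contains $A$, because $h$ normalizes $Z_\infty$; so it is $\overline A$. The subgroup is thus the graph of an endomorphism $\phi$ of $\overline A$. The kernel of $\phi$ consists of deck transformations of $g$ and is finite. Therefore $\phi$ restricts to an isogeny of $T$, and
\begin{equation}\label{equiv}
g(tz)=\phi(t)g(z)\qquad(t\in T,\ z\in M).
\end{equation}

By (\ref{equiv}), $g$ maps each $T$-orbit onto an orbit of the same dimension. So the closed set $E$ of points with infinite stabilizer satisfies $g^{-1}(E)=E$. A faithful torus action on an irreducible variety is generically free, hence $E\neq M$. By Lemma \ref{inv}, all stabilizers are finite.

\medskip
\emph{Step 2: making the action free.} Write $T=\mathfrak t/\Lambda$, where $\mathfrak t$ is the Lie algebra. The action lifts to an action of $\mathfrak t$ on $\wt M$, which commutes with $\Gamma$ and satisfies $\wt g(\xi\cdot x)=d\phi(\xi)\cdot\wt g(x)$. The lattice $\Lambda$ acts by deck transformations. This gives a homomorphism $\iota\colon\Lambda\to Z_0$ with $\theta\circ\iota=\iota\circ d\phi$.

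We claim that $\iota$ is injective. Let $\mathfrak k$ be the real span of $\ker\iota$. Then $d\phi(\mathfrak k)=\mathfrak k$, so the compact set $\mathfrak k\cdot\wt o$ is mapped onto itself by $h$. By Lemma \ref{expand} i) it is a single point. Since stabilizers are finite, $\mathfrak k=0$.

Now replace $\Gamma$ by the $\theta$-stable subgroup $\iota(\Lambda)\Gamma(l)$, with $l$ so large that its quotient by $\iota(\Lambda)$ is torsion-free. The torus $T$ acts on the new variety $M$ with finite stabilizers, and (\ref{equiv}) still holds. Suppose that the class of $\xi\in\mathfrak t$ fixes a point of $M$. Then $e\xi\in\Lambda$ for an integer $e\geq1$, and $\xi\cdot x=\gamma x$ for some $x\in\wt M$ and $\gamma\in\Gamma$. It follows that $\gamma^e=\iota(e\xi)$. Hence $\gamma=\iota(\eta)$ with $\eta\in\Lambda$, and injectivity gives $\xi=\eta$. So the action is free.

\medskip
\emph{Step 3: the quotient.} By \cite{Lun}, the quotient $M_1=M/T$ is a smooth affine variety and $M\to M_1$ is a principal $T$-bundle. By (\ref{equiv}), $g$ induces a morphism $g_1\colon M_1\to M_1$. It is \'etale, because $dg$ and $d\phi$ are isomorphisms. For $y\in M_1$, let $G_1(y)$ be the infimum of $G$ on the fibre over $y$. Since $g$ maps fibres onto fibres, $G_1\circ g_1=qG_1$.

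The lower bound in (\ref{escape}) holds for $G_1$, with a new constant, because $M\to M_1$ is a polynomial map. For the upper bound, consider the minimum of $|z|$ on the fibre over $y$. This function of $y$ is semialgebraic and locally bounded, so it is bounded by a polynomial in $|y|$. Thus $G_1$ is an escape function for $g_1$. In particular $g_1$ is proper, hence finite.

By induction there is a finite \'etale cover $T_1\to M_1$, where $T_1$ is a torus. Since ${\rm Pic}(T_1)=0$, the pull-back of the $T$-bundle $M\to M_1$ to $T_1$ is trivial. So $T\times T_1$ is a finite \'etale cover of $M$.
\end{proof}

\section{Proofs of the main theorems.}

We return to the notation of Section 3.

\begin{prop}\label{cover}
After shrinking $V_0$, there exist a smooth affine variety $B_1$ and a finite \'etale surjective morphism
\[ P\colon\Gm^k\times B_1\longrightarrow\Omega \]
whose restriction to each $\Gm^k\times\{b\}$ is a finite \'etale cover of a leaf.
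\end{prop}
\begin{proof}
Let $B$ be the normalization of $V_0$ in the algebraic closure of $\CC(V)$ in $\CC(X)$. After shrinking $V_0$, the map $B\to V_0$ is finite \'etale, and $\pi$ lifts to a smooth surjective morphism $\Omega\to B$ whose fibres are the leaves. If $k=0$ we shrink $V_0$ to an affine open set and take $B_1=\Omega$.

Let $k>0$. N. Fakhruddin proved in \cite[Theorem 5.1]{Fak} that the periodic points of $f$ are Zariski dense whenever $f^*L\otimes L^{-1}$ is ample for some line bundle $L$. This is the case here. By Lemma \ref{periodic} and Proposition \ref{torus}, the morphism $\Omega\to B$ satisfies the hypothesis of Lemma \ref{spread}. We apply that lemma, and shrink $V_0$ to an affine open set over which $B_1$ is finite and surjects onto $B$.
\end{proof}

By Lemma \ref{back} we can fix $m\geq n$ such that
\begin{equation}\label{onto}
f^m(\Omega\cap U_m)=U.
\end{equation}
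By Lemma \ref{leaf}, the set $\Omega\cap U_m$ is a union of leaves. It is also the locus in $\Omega$ where a regular function does not vanish. Hence its inverse image under $P$ is $\Gm^k\times B_2$, for an affine open subset $B_2\subset B_1$. For $b\in B_2$ the corresponding leaf is closed in $U_m$, so
\begin{equation}\label{finunr}
f^m\circ P\colon\Gm^k\times\{b\}\longrightarrow U\quad\text{is finite and unramified.}
\end{equation}

\begin{lemma}\label{coset}
Let $R$ be an irreducible closed subvariety of $U_m$ which meets $\Omega$. Suppose that $R$ contains a Zariski dense integral set or a Zariski dense entire curve. Then $R=P(C\times\{b\})$ for a coset $C\subset\Gm^k$ and a point $b\in B_2$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset R$ be dense and integral. For each chosen circuit, the values of the functions $-u_i/u_0$ on $\Sigma$ lie in a finitely generated group. For $1\leq i\leq l$ their sum is $1$. By (\ref{nondeg}) and the Unit Equation Theorem, $\pi(\Sigma\cap\Omega)$ is finite. Hence $\pi$ is constant on $R$. For a dense entire curve, the same conclusion follows from (\ref{nondeg}) and Borel's Theorem.

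Thus $R$ is a closed subvariety of a leaf $M=P(\Gm^k\times\{b\})$, with $b\in B_2$. By the Chevalley--Weil Theorem, the inverse image of $\Sigma$ in $\Gm^k\times\{b\}$ is integral. By Laurent's Theorem its closure is a finite union of cosets. Since $P$ is finite and $R$ is irreducible, one of these cosets maps onto $R$. In the case of an entire curve, we lift it to $\Gm^k\times\{b\}$ and use the second part of Borel's Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be an irreducible component of the closure of an integral set $\Sigma\subset U$, so that $\Sigma\cap Y$ is dense in $Y$. By (\ref{onto}), some irreducible component $R$ of $f^{-m}(Y)$ meets $\Omega$. As $f^m\colon U_m\to U$ is finite \'etale, $R$ maps onto $Y$. So $f^{-m}(\Sigma)\cap R$ is dense in $R$, and it is integral by the Chevalley--Weil Theorem. By Lemma \ref{coset} and (\ref{finunr}), $Y$ is toral and
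\begin{equation}\label{bound}
\dim Y\leq k.
\end{equation}

By (\ref{onto}), an entire curve in $U$ has a lift to $U_m$ which meets $\Omega$. We apply Lemma \ref{coset} and (\ref{finunr}) to the Zariski closure of this lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LV}]
By Theorem \ref{main}, it is enough to find a proper closed subset $Y_0\subset Y$ which contains every toral subvariety of positive dimension lying in $Y$. Let $Y'$ be a component of $f^{-m}(Y)$ which meets $\Omega$, and put
\[ W=P^{-1}(Y'\cap\Omega). \]
This is a closed subset of $\Gm^k\times B_2$, of dimension $\dim Y$. It is defined by finitely many equations $\sum_\chi c_\chi(b)\chi(t)=0$, where $\chi$ runs through a finite set $\Xi$ of characters.

We use the usual grouping of monomials (cf.\ \cite{Lau}). Suppose that $tH\times\{b\}\subset W$, where $H$ is a subtorus of positive dimension. Partition $\Xi$ according to the restrictions of the characters to $H$. In each equation, the sum over each class vanishes at $(t,b)$. Let $H'\supset H$ be the largest subtorus on which the characters of each class coincide. Then $tH'\times\{b\}\subset W$. Since $\Xi$ has finitely many partitions, only finitely many subtori $H'$ occur.

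For each of them, the set $W_{H'}=\{z\mid H'z\subset W\}$ is closed and $H'$-stable. We claim that its dimension is smaller than $\dim Y$. Otherwise it has a component of dimension $\dim Y$. This component is $H'$-stable, and $H'$ is a direct factor of $\Gm^k$, so it is isomorphic to a product $H'\times W_0$. It dominates $Y$ through the quasi-finite morphism $f^m\circ P$. Therefore
\[ \kb(Y)\leq\kb(H'\times W_0)\leq\dim W_0<\dim Y, \]
contrary to the hypothesis.

Let $Y_0$ be the closure of the union of $f^m(Y'\setminus\Omega)$ and of the finitely many sets $f^m(P(W_{H'}))$. It is a proper closed subset of $Y$. Let $Y_1\subset Y$ be toral of positive dimension, and let $R$ be a component of $Y'\cap f^{-m}(Y_1)$ which maps onto $Y_1$. If $R$ does not meet $\Omega$, then $Y_1\subset Y_0$. Suppose that it does. Since $Y_1$ contains a dense integral set, so does $R$, by the Chevalley--Weil Theorem. By Lemma \ref{coset}, $R$ is the image of a coset of positive dimension contained in $W$. This coset lies in some $W_{H'}$, and again $Y_1\subset Y_0$.
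\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
By Proposition \ref{cover}, every leaf has logarithmic Kodaira dimension $0$. Since $V$ is of log general type, the Addition Formula gives
\[ \kb(U)=\kb(U_n)=\dim V=N-k. \]
A toral subvariety contains a dense integral set, so by (\ref{bound}) its dimension is at most $k$. By (\ref{onto}) and (\ref{finunr}), the toral subvarieties $f^m(P(\Gm^k\times\{b\}))$, for $b\in B_2$, have dimension $k$ and cover $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}$^\prime$]
If i) holds, all toral subvarieties are points by Theorem \ref{dim}. Then Theorem \ref{main} gives ii) and iii). Each of these implies iv). If i) fails, Theorem \ref{dim} provides a finite morphism $\Gm^k\to U$ with $k>0$, so iv) fails.
\end{proof}

\begin{oss}
Let $X=\PP_N$. If $k=N$, then $U_n$ is the only leaf, so $U_n=U_{n+1}$ by Lemma \ref{leaf} and $f^{-1}(D)=D$. By \cite{MZ}, a smooth rationally connected projective variety forms a toric pair with any totally invariant reduced divisor outside which a polarized endomorphism is \'etale. Hence integral points can be dense in $U$ only if $D$ is a union of $N+1$ independent hyperplanes. If $0<k<N$, the inclusion $f^*\EE\subset\EE$ shows that $f$ preserves a rational fibration with fibres of dimension $k$. In all remaining cases every integral subset of $U$ is finite.
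\end{oss}

\begin{thebibliography}{99}

\bibitem{BIJ} A. Bridy, P. Ingram, R. Jones, J. Juul, A. Levy, M. Manes, S. Rubinstein-Salzedo and J.H. Silverman. Finite ramification for preimage fields of post-critically finite morphisms. \emph{Math. Res. Lett.} 24 (2017).

\bibitem{CGMP} R.C. Chen, N. Garcia-Fritz, S. Mathur and H. Pasten. Towards Lang--Vojta via degeneration. arXiv:2602.06956.

\bibitem{CZ} P. Corvaja and U. Zannier. On integral points on surfaces. \emph{Ann. of Math.} 160 (2004).

\bibitem{DG} F. Docquier and H. Grauert. Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten. \emph{Math. Ann.} 140 (1960).

\bibitem{EH} C.J. Earle and R.S. Hamilton. A fixed point theorem for holomorphic mappings. \emph{Proc. Sympos. Pure Math.} 16 (1970).

\bibitem{ESS} J.-H. Evertse, H.P. Schlickewei and W.M. Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Ann. of Math.} 155 (2002).

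\bibitem{Fak} N. Fakhruddin. Questions on self maps of algebraic varieties. \emph{J. Ramanujan Math. Soc.} 18 (2003).

\bibitem{Fal} G. Faltings. A new application of Diophantine approximations. In \emph{A Panorama of Number Theory}. Cambridge Univ. Press, 2002.

\bibitem{FW} G. Faltings, G. W\"ustholz et al. \emph{Rational Points}. Vieweg, 1984.

\bibitem{Fra} J. Franks. Anosov diffeomorphisms. \emph{Proc. Sympos. Pure Math.} 14 (1970).

\bibitem{Fuj} O. Fujino. Notes on the weak positivity theorems. \emph{Adv. Stud. Pure Math.} 75 (2017).

\bibitem{Gro} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981).

\bibitem{EGA} A. Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{I1} S. Iitaka. Logarithmic forms of algebraic varieties. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 23 (1976).

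\bibitem{I2} S. Iitaka. \emph{Algebraic Geometry}. Graduate Texts in Mathematics 76. Springer, 1982.

\bibitem{Lan} S. Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.

\bibitem{Lau} M. Laurent. \'Equations diophantiennes exponentielles. \emph{Invent. Math.} 78 (1984).

\bibitem{Lun} D. Luna. Slices \'etales. \emph{M\'em. Soc. Math. France} 33 (1973).

\bibitem{MZ} S. Meng and G. Zhong. Rigidity of rationally connected smooth projective varieties from dynamic viewpoints. \emph{Math. Res. Lett.} 30 (2023).

\bibitem{MYY} J. Moraga, J.I. Y\'a\~nez and W. Yeong. Polarized endomorphisms of Fano varieties with complements. Preprint, 2024.

\bibitem{NW} J. Noguchi and J. Winkelmann. \emph{Nevanlinna Theory in Several Complex Variables and Diophantine Approximation}. Springer, 2014.

\bibitem{SZ} R. Sun and S. Zhao. Postcritically finite endomorphisms I: Kobayashi hyperbolicity and tautness. arXiv:2610.11817.

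\bibitem{V1} P. Vojta. \emph{Diophantine Approximations and Value Distribution Theory}. Lecture Notes in Mathematics 1239. Springer, 1987.

\bibitem{V2} P. Vojta. Integral points on subvarieties of semiabelian varieties, I. \emph{Invent. Math.} 126 (1996).

\end{thebibliography}

\end{document}
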